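\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cG}{{\cal G}}
\newcommand{\Ki}{{\cal K}_{\infty}(1)}
\newcommand{\pn}{p^{\nu}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fh}{\langle f,h\rangle}
\newcommand{\Mi}{M_{\infty}}
\newcommand{\Ol}{\Omega_{\rm loc}}

\begin{document}
\title{A strong law up to the forefront\\ for branching Brownian motions}
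\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a branching Brownian motion in Euclidean space whose branching intensity vanishes at infinity.
We prove a strong law of large numbers for the population outside a ball, uniformly in the radius.
For short range branching rates, it holds as long as the mean population is much larger than $\log t$,
and this threshold is optimal. In particular, we find the exact growth at the critical phase in every dimension.
Under a moment condition, we obtain a strong law with no assumption on the rate of decay.
Again with no such assumption, we establish the Poisson limit at the forefront
and an integral test for the maximal displacement.
\end{abstract}

\section{Introduction}

This paper deals with the particles far from the origin in a spatially inhomogeneous branching Brownian motion in $\R^d$.
Let $\lambda<0$ be the principal eigenvalue of the associated Schr\"odinger type operator,
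$h$ the ground state, and $\Mi$ the limit of the corresponding martingale.
Put $\gamma=-\lambda$ and $\kappa=\sqrt{2\gamma}$, and let $Z_t^R$ be the number of particles of norm at least $R$ at time $t$.
Extending \cite{BH14,E84,S18}, Shiozawa \cite[Theorem 3.2]{S19} studied intensities
which decay faster than every exponential, and obtained
\begin{equation}\label{eq:old}
\lim_{t\to\infty}\frac1t\log Z_t^{\delta t}=\gamma-\kappa\delta\qquad(0\le\delta<\kappa/2)
\end{equation}
on $\{\Mi>0\}$. At the critical speed $\delta=\kappa/2$, for $d\ge3$ and a compactly supported branching rate,
he placed $Z_t^{\delta t}$ between $t^{(d-2)/2-o(1)}$ and $t^{(d+3)/2+o(1)}$,
and left the exact order open \cite[Theorem 3.9]{S19}.

Our main result (Theorem \ref{thm:main}) replaces \eqref{eq:old} by the strong law
\[
\frac{Z_t^R}{m(t,R)}\to\Mi,\qquad m(t,R):=e^{\gamma t}\int_{|y|\ge R}h(y)\dd y,
\]
simultaneously for all $R$ with $m(t,R)\ge\ell(t)$.
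If the branching rate decays like $|x|^{-1-\beta}$ and the offspring satisfy an $L\log L$ condition,
then any $\ell(t)\gg\log t$ is allowed, while $\ell(t)=c\log t$ is not.
It follows that the critical population is asymptotic to an explicit multiple of $\Mi t^{(d-1)/2}$ for $d\ge2$,
and oscillates between $0$ and $\log t/\log\log t$ for $d=1$ (Corollary \ref{cor:main}).
If the offspring have a $p$th moment, then no rate of decay is needed, and we may take $\ell(t)=t^\alpha$
with $\alpha>1/(p-1)$. The exponent $1/(p-1)$ cannot be lowered (Example \ref{ex:heavy}).
We also prove \eqref{eq:old} on the whole event of local survival, for every Green tight branching rate,
with no condition on the offspring beyond the mean (Theorem \ref{thm:log}).

Let us describe the closest earlier results.
Strong laws on fixed sets were proved in \cite{AH76,CRY17,CS07}.
For binary branching with a continuous compactly supported rate, Koralov and Molchanov \cite{KM13}
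obtained a strong law for a bounded set moving at a fixed subcritical speed.
For binary branching at a single point of $\R$, Bocharov \cite{B20} found the asymptotics at subcritical speeds
and the Poisson limit at the critical one.
For compactly supported Kato class rates with a second moment condition, Nishimori \cite{N21}
proved convergence in probability and the Poisson limit near the forefront for $d=1,2$.
Hebbar and Koralov \cite{HK26} recently treated all dimensions, with convergence of all moments,
for binary branching and killing at continuous compactly supported rates.
To our knowledge, no strong law at the critical speed was known, even for compact support.
Theorem \ref{thm:weak} moreover gives the limits in probability and in law
for arbitrary Borel sets, without compact support or second moments.

The maximal displacement has a mixed Gumbel limit by Lalley and Sellke \cite{LS88} ($d=1$, integrable rate),
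Bocharov and Harris \cite{BH16} (one point), and Nishimori and Shiozawa \cite{NS22} (compact support, second moment).
Bocharov \cite{B22} determined the order of its almost sure fluctuations in the one point model.
Theorem \ref{thm:max} extends these results to Green tight rates in all dimensions,
and sharpens the fluctuation results to an integral test and an exact lower envelope.

Instead of moments, we use products over the particles, as in McKean \cite{Mc75}.
A product martingale gives the lower bound, and a product supermartingale gives the upper bound.
For the latter we discard large families, an idea which goes back to Asmussen and Hering \cite{AH76}.
In our kernel estimates we stop the Brownian motion on a large ball,
as was done for the ground state in \cite{C78} and \cite[Appendix A.1]{S19}.

Section \ref{sect:prelim} introduces the model, and Section \ref{sect:result} states the results.
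Sections \ref{sect:fk} and \ref{sect:laplace} contain the estimates of the Feynman-Kac semigroup and of the Laplace functional.
The main theorem is proved in Section \ref{sect:main}, and the remaining almost sure results in Section \ref{sect:rest}.
The Appendix concerns the ground state.
Positive constants $c$ and $C$ may change from line to line.
They may depend on the model and on parameters that have been fixed; $C_x$ may also depend on the initial point.

\section{Preliminaries}\label{sect:prelim}
\subsection{Kato class measures and Feynman-Kac semigroups}

Let $(B_t,P_x)$ be the Brownian motion on $\R^d$, with transition density $p_t(x,y)$.
For a positive Radon measure $\rho$, let $\rho^{(r)}$ be its restriction to $\{|y|\ge r\}$, and set
\[
\|\rho\|=\sup_x\int_0^1\!\!\int p_s(x,y)\,\rho({\rm d}y)\dd s .
\]
Every unit ball has $\rho$-measure at most $C\|\rho\|$.
We write $\rho\in\cK$ (Kato class) if the same supremum, with $\int_0^t$ in place of $\int_0^1$, tends to $0$ as $t\to0$.
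We write $\rho\in\Ki$ (Green tight) if moreover $\|\rho^{(r)}\|\to0$ as $r\to\infty$.
These definitions are equivalent to those of \cite{S19}.
Let $A_t^\rho$ be the additive functional with Revuz measure $\rho\in\cK$, so that $\|\rho\|=\sup_xE_x[A_1^\rho]$.
Khasminskii's lemma \cite[Lemma 3.7]{CZ95} says that $\sup_xE_x[A_t^\rho]\le a<1$ implies $\sup_xE_x[e^{A_t^\rho}]\le(1-a)^{-1}$.

For a signed measure $\nu$ with $|\nu|\in\cK$, let $\pn_tf(x)=E_x[e^{A_t^\nu}f(B_t)]$.
This semigroup has a symmetric continuous kernel, and there is $c_0>0$ such that for each $T>0$,
\begin{equation}\label{eq:gauss}
c\,p_{t/2}(x,y)\le\pn_t(x,y)\le C\,p_{c_0t}(x,y)\qquad(0<t\le T).
\end{equation}
See \cite{ABM91} and \cite[Section 2.1]{NS22} for the upper bound.
The lower bound follows from it and the Cauchy-Schwarz inequality $p_t(x,y)^2\le\pn_t(x,y)p_t^{-\nu}(x,y)$.

Let $\lambda=\lambda(\nu)$ be the infimum of $\frac12\int|\nabla u|^2\dd x-\int u^2\dd\nu$ over $u\in C_0^\infty(\R^d)$ with $\|u\|_2=1$.
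Suppose that $|\nu|\in\Ki$ and $\lambda<0$.
Then $\lambda$ is a simple isolated eigenvalue of $-\Delta/2-\nu$.
Its eigenfunction $h$, with $\|h\|_2=1$, is bounded, continuous and strictly positive \cite[Section 2.1]{NS22}.
With $\gamma=-\lambda$ and $\kappa=\sqrt{2\gamma}$, we have $\pn_th=e^{\gamma t}h$, and by \cite[Lemma A.1]{S19},
\begin{equation}\label{eq:hdecay}
h(x)=e^{-(\kappa+o(1))|x|}\qquad(|x|\to\infty).
\end{equation}
We put
\[
\fh=\int fh\dd y,\quad m_t(f)=e^{\gamma t}\fh,\quad H(r)=\int_{|y|\ge r}h\dd y,\quad m(t,R)=e^{\gamma t}H(R),
\]
and denote by $\one_R$ the indicator function of $\{|y|\ge R\}$.

\subsection{Branching Brownian motions}

We use the model of \cite[Section 2.2]{S19}, with branching rate $\mu\in\cK$ and branching mechanism $\{p_n(x)\}_{n\ge0}$.
A Brownian particle, given its path, lives beyond time $t$ with probability $e^{-A_t^\mu}$.
When it dies at $z$, it leaves $n$ children there with probability $p_n(z)$, and these behave independently in the same way.
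Let $\bP_x$ be the law of the process started from one particle at $x$, and $\{\cG_t\}$ its filtration.
Let $\bB_t^k$ be the positions at time $t$, and set
\[
Z_t(f)=\sum_kf(\bB_t^k),\qquad Z_t^R=Z_t(\one_R),\qquad L_t=\max_k|\bB_t^k|,
\]
with $L_t=0$ after extinction. With $Q=\sum_nnp_n$, define
\[
\nu=(Q-1)\mu,\qquad \mu_n=p_n\mu,\qquad\sigma=(1+Q)\mu,\qquad\sigma_a=\sum_{n\ge e^a}n\mu_n\quad(a\ge0).
\]
If $\sigma\in\cK$, then $\bE_x[Z_t(f)]=\pn_tf(x)$ by the many-to-one formula.
Likewise, the branchings with $n$ children have time-space intensity $\pn_s(x,z)\mu_n({\rm d}z)\dd s$.
The nonnegative martingale $M_t=e^{-\gamma t}Z_t(h)$ converges a.s.\ to a limit $\Mi$.

For $0\le f\le1$, let $V_uf(x)=1-\bE_x[\prod_k(1-f(\bB_u^k))]$.
Then $V_u$ is a monotone nonlinear semigroup and $V_uf\le\pn_uf$.
The equation obtained by conditioning on the first branching can be written as
\begin{equation}\label{eq:V}
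V_uf(x)=\pn_uf(x)-\int_0^u\!\!\int\pn_{u-w}(x,z)\sum_{n\ge2}\chi_n(V_wf(z))\,\mu_n({\rm d}z)\dd w,
\end{equation}
where $\chi_n(a)=((1-a)^+)^n-1+na$. The function $\chi_n$ is increasing on $[0,\infty)$,
and $\chi_n'(a+b)-\chi_n'(a)\le n(1\wedge nb)$. Hence for $a,b\ge0$,
\begin{equation}\label{eq:chi}
0\le\chi_n(a)\le na(1\wedge na),\qquad\chi_n(a+b)-\chi_n(a)-\chi_n(b)\le na(1\wedge nb).
\end{equation}

\section{Results}\label{sect:result}

The following assumption is in force in the rest of the paper.
\begin{assum}\label{assum}
$\mu\in\cK$, $|\nu|\in\Ki$ and $\lambda=\lambda(\nu)<0$.
\end{assum}
This is \cite[Assumption 3.1]{S19} with the condition of superexponential decay deleted.
Since $\sigma=2\mu+\nu$, we have $\sigma\in\cK$, and $\sigma\in\Ki$ if $\mu\in\Ki$.
We will add one of the following conditions when needed.
\begin{itemize}
\item[(L)] $\int_0^\infty\|\sigma_a\|\dd a<\infty$.
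\item[(M$_p$)] $\|\sum_nn^p\mu_n\|<\infty$, where $p>1$.
\item[(S)] For some $\beta>0$, $\|\mu^{(r)}\|+\int_0^\infty\|\sigma_a^{(r)}\|\dd a\le C(1+r)^{-1-\beta}$ for all $r\ge0$.
\end{itemize}
Each of (M$_p$) and (S) implies (L), and (L) implies $\bE_x[\Mi]=h(x)$ (Lemma \ref{lem:small}).
If all offspring laws are stochastically dominated by a variable $X$ with $E[X\log^+X]<\infty$, then (L) holds.
In that case (S) holds as soon as $\|\mu^{(r)}\|=O(r^{-1-\beta})$,
for instance if $\mu$ has a density bounded by $C(1+|x|)^{-1-\beta}$.
The models of \cite{HK26,KM13,N21,NS22} all satisfy (S).

\subsection{Population growth up to the forefront}

\begin{thm}\label{thm:main}
Suppose that either
\begin{enumerate}
\item[{\rm(a)}] {\rm(S)} holds and $\ell(t)/\log t\to\infty$, or
\item[{\rm(b)}] {\rm(M$_p$)} holds and $\ell(t)=t^\alpha$ with $\alpha>1/(p-1)$.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
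\lim_{t\to\infty}\ \sup_{R\ge0:\ m(t,R)\ge\ell(t)}\left|\frac{Z_t^R}{m(t,R)}-\Mi\right|=0,\quad\text{$\bP_x$-a.s.}
\end{equation}
On the other hand, suppose that {\rm(S)} or {\rm(M$_p$)} holds, and that $m(t,R(t))=b\log t$ for a constant $b>0$. Then
\begin{equation}\label{eq:fail}
\liminf_{t\to\infty}\frac{Z_t^{R(t)}}{m(t,R(t))}<\Mi,\quad\text{$\bP_x$-a.s.\ on $\{\Mi>0\}$.}
\end{equation}
\end{thm}

In the range of \eqref{eq:main}, $\bE_x[Z_t^R]\sim h(x)m(t,R)$ by \eqref{eq:mean} below.
Under (S) the normalization is explicit. Let ${\rm d}\omega$ be the surface measure on $S^{d-1}$ (the counting measure if $d=1$), and let
\[
\Phi(r)=\int_{S^{d-1}}e^{\kappa r\omega_1}\dd\omega,\qquad
c_*=\frac1{\kappa^2}\Big(\frac{\kappa}{2\pi}\Big)^{(d-1)/2}\int\Phi(|z|)h(z)\,\nu({\rm d}z).
\]
For compact support, this constant appears in \cite{N21,NS22}.

\begin{cor}\label{cor:main}
Under {\rm(S)}, we have $0<c_*<\infty$ and the following.
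\begin{enumerate}
\item[{\rm(i)}] If $0<\delta<\kappa/2$, or if $\delta=\kappa/2$ and $d\ge2$, then
\[
\lim_{t\to\infty}\frac{Z_t^{\delta t}}{t^{(d-1)/2}e^{(\gamma-\kappa\delta)t}}=c_*\delta^{(d-1)/2}\Mi,\quad\text{$\bP_x$-a.s.}
\]
\item[{\rm(ii)}] If $d=1$, then $\bP_x$-a.s.\ on $\{\Mi>0\}$,
\[
\liminf_{t\to\infty}Z_t^{\kappa t/2}=0,\qquad\limsup_{t\to\infty}\frac{\log\log t}{\log t}Z_t^{\kappa t/2}=1.
\]
\end{enumerate}
\end{cor}

The exponential rate requires much less. Let $\Ol$ be the event of local survival:
some bounded set is occupied at arbitrarily large times.

\begin{thm}\label{thm:log}
Suppose that $\mu\in\Ki$ or that {\rm(L)} holds. Then $\bP_x(\Ol)>0$ and $\{\Mi>0\}\subset\Ol$ a.s.
Almost surely on $\Ol$, \eqref{eq:old} holds and $L_t/t\to\kappa/2$. Almost surely off $\Ol$, $L_t/t\to0$.
\end{thm}

For convergence in probability and in law, (L) is enough and the sets are arbitrary.

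\begin{thm}\label{thm:weak}
Assume {\rm(L)}.
\begin{enumerate}
\item[{\rm(i)}] If $D_t$ are Borel sets with $m_t(\one_{D_t})\to\infty$, then $Z_t(\one_{D_t})/m_t(\one_{D_t})\to\Mi$ in probability.
\item[{\rm(ii)}] Let $\mu\in\Ki$, and let $D_t^1,\dots,D_t^j$ be disjoint Borel sets with $m_t(\one_{D_t^i})\to b_i\in(0,\infty)$.
Then the variables $Z_t(\one_{D_t^i})$ converge in law, jointly with $\Mi$,
to variables which given $\Mi$ are independent and Poisson with means $b_i\Mi$.
\end{enumerate}
\end{thm}

We have not decided whether (L) alone gives the strong law at subcritical speeds,
nor whether $\alpha=1/(p-1)$ is allowed in (b).
The lower half of \eqref{eq:main} does hold under (L) alone (Proposition \ref{prop:lower}).

\subsection{Maximal displacement}

For large $t$, define $r(t)$ by $m(t,r(t))=1$. Under (S), Lemma \ref{lem:ground} gives
\[
r(t)=\frac\kappa2t+\frac{d-1}{2\kappa}\log\frac{\kappa t}2+\frac1\kappa\log c_*+o(1).
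\]

\begin{thm}\label{thm:max}
Assume {\rm(L)} and $\mu\in\Ki$.
\begin{enumerate}
\item[{\rm(i)}] For $z\in\R$, $\bP_x(L_t<r(t)+z)\to\bE_x[\exp(-e^{-\kappa z}\Mi)]$.
\item[{\rm(ii)}] Let $\psi>0$ be nonincreasing. Almost surely on $\{\Mi>0\}$,
we have $m(t,L_t)\le\psi(t)$ for arbitrarily large $t$ if and only if $\int^\infty\psi(t)\dd t=\infty$.
\item[{\rm(iii)}] If {\rm(S)} or some {\rm(M$_p$)} holds, then
$\limsup_{t\to\infty}m(t,L_t)/\log t=1/\Mi$ almost surely on $\{\Mi>0\}$.
\end{enumerate}
\end{thm}

By Lemma \ref{lem:ground} (ii), assertions (ii) and (iii) respectively imply
\[
\limsup_{t\to\infty}\frac{L_t-r(t)}{\log t}=\frac1\kappa,\qquad\liminf_{t\to\infty}\frac{L_t-r(t)}{\log\log t}=-\frac1\kappa.
\]
These are the two limits found in \cite{B22} for the one point model.

\subsection{Examples}

\begin{exam}[The exponent in (b) cannot be lowered]\label{ex:heavy}
Let $\mu({\rm d}x)={\rm d}x/\log(e+|x|)$. Take a fixed offspring law with $p_0=0$ and $\sum_{k\ge n}p_k\asymp n^{-q}$, where $q>1$.
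Dilating a test function shows that $\lambda<0$, and (M$_p$) holds for every $p<q$.
Let $m(t,R(t))=t^\alpha$ with $0<\alpha<1/(q-1)$, and choose $\alpha'>\alpha$ with $q\alpha'-\alpha<1$.
By Lemma \ref{lem:crude} and Proposition \ref{prop:lower}, on $\{\Mi>0\}$ there are eventually at least $\Mi t^\alpha/2$
particles in $\{R(t)\le|y|\le\kappa t\}$.
They produce families of size at least $t^{\alpha'}$ at a total rate of at least $c\Mi t^{\alpha-q\alpha'}/\log t$, which is not integrable.
So infinitely many such families are born, and $\limsup_tZ_t^{R(t)}/m(t,R(t))=\infty$ on $\{\Mi>0\}$.
\end{exam}

\begin{exam}[A condition on $\nu$ alone does not give \eqref{eq:old}]\label{ex:nu}
Let $d=1$, $\mu=\delta_0+{\rm d}x$ and $p_2(0)=1$.
At $z\ne0$, let a particle have $n(z)=\lceil e^{z^2}\rceil$ children with probability $1/n(z)$, and none otherwise.
Then $\nu=\delta_0$, $\gamma=1/2$, $\kappa=1$ and $h(z)=e^{-|z|}$. Lemma \ref{lem:small} gives $\bP_x(\Mi>0)>0$.
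By \eqref{eq:rough}, the expected number of branchings with children at points $(s,z)$ with $s\ge1$ and $|z|\ge s^{2/3}$ is finite.
Hence, for large $t$, all births before time $t$ occur in $[-t^{2/3},t^{2/3}]$.
The expected number of particles which were born there and are outside $(-\delta t,\delta t)$ at time $t$ is at most
\[
e^{o(t)}\max_{0\le s<t}\exp\Big(\frac s2-(t-s)-\frac{\delta^2t^2}{2(t-s)}\Big)\le e^{(1/2-\sqrt3\delta+o(1))t}.
\]
Thus \eqref{eq:old} fails for $0<\delta<1/2$, and the hypothesis of Theorem \ref{thm:log} cannot be omitted.
This is consistent with the proof of \cite[Lemma 5.2]{S19}, which uses the decay of $\mu$ as well as that of $\nu$.
\end{exam}

\section{Estimates of Feynman-Kac semigroups}\label{sect:fk}

Call a positive function $\varphi$ \emph{regular} if $c\varphi\le\pn_v\varphi\le C\varphi$ for $0\le v\le1$.
Then $\pn_u\varphi$ is regular with the same constants for all $u$. The function $h$ is regular.
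So is any $\varphi$ such that $\log\varphi$ is $K$-Lipschitz.
For such $\varphi$ we also have $\pn_v\varphi/\varphi\to1$ as $v\to0$, uniformly in $x$ and $\varphi$ for fixed $K$,
because $\sup_xE_x[|e^{A_v^\nu}-1|^2]\to0$.

\begin{lem}\label{lem:reg}
If $\varphi$ is regular, then $\varphi(y)\le Ce^{C|x-y|}\varphi(x)$. For $\rho\in\cK$ and $0<\eta\le1$,
\begin{equation}\label{eq:reg}
\int_0^\eta\!\!\int\pn_v(x,z)\varphi(z)\,\rho({\rm d}z)\dd v\le C\varphi(x)\sup_yE_y[A^\rho_{C\eta}]\le C\|\rho\|\varphi(x).
\end{equation}
The constants depend on $\varphi$ only through its regularity constants.
\end{lem}
\begin{proof}
By \eqref{eq:gauss}, $\pn_1(y,\cdot)\le C\pn_{4c_0}(x,\cdot)$ for $|x-y|\le1$.
So $\varphi(y)\le C\varphi(x)$ for such $x,y$, and the first claim follows by iteration.
Together with \eqref{eq:gauss}, it gives $\pn_v(x,z)\varphi(z)\le Cp_{2c_0v}(x,z)\varphi(x)$ for $v\le1$, whence \eqref{eq:reg}.
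\end{proof}

We record the consequences for $\varphi=h$. Since $\pn_1(x,z)\le Ch(z)/h(x)$, we have
\begin{equation}\label{eq:rough}
\pn_u(x,y)\le Ce^{\gamma u}h(y)/h(x)\qquad(u\ge1).
\end{equation}
Comparing $h$ with its local averages, we get a constant $C_1$ with
\begin{equation}\label{eq:H}
0\le-H'(r)\le C_1H(r),\qquad\int_{|y|\ge r}h\dd\rho\le C\|\rho^{(r)}\|H(r).
\end{equation}
By symmetry and \eqref{eq:reg}, for $f\ge0$, $j\ge0$ and $0<\eta\le1$,
\begin{equation}\label{eq:dual}
\int_j^{j+\eta}e^{-\gamma w}\!\int h\,\pn_wf\dd\rho\dd w\le C\fh\sup_yE_y[A^\rho_{C\eta}]\le C\|\rho\|\fh.
\end{equation}
The next lemma is proved in the Appendix.

\begin{lem}\label{lem:ground}
{\rm(i)} For each $\eps>0$, $h(y)\le Ce^{(\kappa+\eps)|x-y|}h(x)$ for all $x,y$.

{\rm(ii)} $H(r+z)/H(r)\to e^{-\kappa z}$ as $r\to\infty$, locally uniformly in $z$.

{\rm(iii)} Under {\rm(S)}, $0<c_*<\infty$ and $H(r)\sim c_*r^{(d-1)/2}e^{-\kappa r}$.
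\end{lem}

Let $\tau_r=\inf\{t\ge0:|B_t|\le r\}$. For $a\ge0$ and $\eps>0$, there is $r$ such that
for all $x$, all $u\ge0$ and all unit vectors $\omega$, with $T=\tau_r\wedge u$,
\begin{equation}\label{eq:tilt}
E_x\big[\exp\big(A_T^\nu+a\,\omega\cdot(B_T-x)-a^2T/2\big)\big]\le Ce^{\eps u}.
\end{equation}
Indeed, $A_T^\nu\le A_u^\rho$ with $\rho=|\nu|^{(r)}$.
By H\"older's inequality with exponents $b$ and $b'$, and Khasminskii's lemma, the left side is at most
$e^{(b-1)a^2u/2}(1-b'\|\rho\|)^{-(u+1)/b'}$. We take $b$ close to $1$ and then $r$ large.
Also, \eqref{eq:rough} and the martingale $e^{A_t^\nu-\gamma t}h(B_t)$ give, for fixed $r$,
\begin{equation}\label{eq:hit}
E_x\big[e^{A_{\tau_r}^\nu}\pn_{u+1-\tau_r}(B_{\tau_r},y);\tau_r\le u\big]\le Ce^{\gamma u}h(x)h(y).
\end{equation}

\begin{lem}\label{lem:kernel}
{\rm(i)} For $a\ge0$, $\eps>0$ and $u\ge1$,
\[
\pn_u(x,y)\le Ce^{\gamma u}h(x)h(y)+Ce^{(a^2/2+\eps)u-a|x-y|}.
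\]
{\rm(ii)} There is $c>0$ such that $\pn_u(x,y)=e^{\gamma u}h(x)h(y)(1+O(e^{-cu}))$
for $u\ge1$, $|x|\le cu$ and $|y|\le3\kappa u/4$.
\end{lem}
\begin{proof}
Let $T=\tau_r\wedge(u-1)$.

(i) We have $\pn_u(x,y)=E_x[e^{A_T^\nu}\pn_{u-T}(B_T,y)]$. On $\{\tau_r\le u-1\}$ we use \eqref{eq:hit}.
On the complement we use \eqref{eq:tilt} and $\pn_1(z,y)\le Ce^{-a|z-y|}\le Ce^{a\omega\cdot(z-x)-a|x-y|}$,
where $\omega$ is the direction of $y-x$.

(ii) Put $k_u(x,y)=\pn_u(x,y)-e^{\gamma u}h(x)h(y)$.
By the spectral gap and $\sup_x\|\pn_{1/2}(x,\cdot)\|_2<\infty$, there is $a\in(\kappa/2,\kappa)$
with $|k_u|\le Ce^{a^2u/2}$ for $u\ge1$.
By \eqref{eq:gauss} and \eqref{eq:hdecay}, $|k_1(x,z)|\le Ce^{a|x|-a|z|}$. Therefore, on $\{\tau_r\le u-1\}$ as well as on its complement,
\[
|k_{u-T}(x,B_T)|\le Ce^{a|x|-a|B_T|+a^2(u-T)/2}.
\]
Now $k_u(x,y)=E_y[e^{A_T^\nu}k_{u-T}(x,B_T)]$. Using \eqref{eq:tilt} with $\omega$ the direction of $-y$,
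we get $|k_u(x,y)|\le Ce^{a|x|-a|y|+(a^2/2+\eps)u}$. By \eqref{eq:hdecay}, the relative error is at most
\[
C\exp\big((a+\kappa+\eps)|x|+(\kappa-a+\eps)|y|-((\kappa^2-a^2)/2-\eps)u\big).
\]
Since $3\kappa/4<(\kappa+a)/2$, the claim follows for small $\eps$ and $c$.
\end{proof}

As $t\to\infty$, uniformly over $0\le f\le1$ with $m_t(f)\ge t^{-3}$, $0.9t\le u\le t$ and $|x|\le\kappa\sqrt t$, we have
\begin{equation}\label{eq:mean}
\pn_uf(x)\sim e^{\gamma u}h(x)\fh.
\end{equation}
To see this, apply Lemma \ref{lem:kernel} (ii) on $\{|y|\le2\kappa t/3\}$.
By \eqref{eq:rough}, the rest gives a relative error of at most $Ct^3m(t,2\kappa t/3)/h(x)^2=e^{-\gamma t/3+o(t)}$.

\begin{lem}\label{lem:L2}
For $0\le f\le1$, $\rho\in\cK$ and $w\ge1$,
\[
e^{-\gamma w}\int h\,(\pn_wf)^2\dd\rho\le C\|\rho\|\big(e^{\gamma w}\fh+e^{-\gamma w/4}\big)\fh.
\]
The integral of the left side over $w\in[0,1]$ is at most $C\|\rho\|\fh$.
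\end{lem}
\begin{proof}
Apply Lemma \ref{lem:kernel} (i) with $a=3\kappa/5$ and $a^2+2\eps=3\gamma/4$.
Its first term gives the first term above, since $\int h^3\dd\rho\le C\|\rho\|$.
For the second, Lemma \ref{lem:ground} (i) gives $h(z)^{1/2}\le Ce^{11\kappa|z-y|/20}h(y)^{1/2}$. Hence
\[
h(z)\Big(\int e^{-a|z-y|}f(y)\dd y\Big)^2\le C\int e^{-\kappa|z-y|/20}f(y)h(y)\dd y,
\]
and we integrate against $\rho({\rm d}z)$. The last claim follows from \eqref{eq:dual}, as $\pn_wf\le C$ for $w\le1$.
\end{proof}

Fix $K>2\max(\kappa,C_1)$, and define $f_R(y)=e^{-K(R-|y|)^+}\ge\one_R(y)$. These functions are regular uniformly in $R$.
Since $\langle f_R,h\rangle=\int_0^\infty Ke^{-Kz}H((R-z)^+)\dd z$, \eqref{eq:H} gives
\begin{equation}\label{eq:fR}
m(t,R)\le m_t(f_R)\le(1-C_1/K)^{-1}m(t,R).
\end{equation}
Given $t$ and $R$, we put $\phi_s=\pn_{t-s}f_R/m_t(f_R)$ for $0\le s\le t$.

\begin{lem}\label{lem:phi}
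For each $b\in(0,1)$, uniformly in $t,R,s,x$,
\begin{equation}\label{eq:phi}
\phi_s(x)\le Ce^{-\gamma s}+Ce^{-c(t-s)}m(s,|x|)^{-b}m(t,R)^{-(1-b)}.
\end{equation}
Under {\rm(S)}, we also have $\phi_s(x)\le C/m(s,|x|)$.
\end{lem}
\begin{proof}
Let $u=t-s$ and $D=(R-|x|)^+$. Take $\kappa'>\kappa$ close to $\kappa$ and put $a=b\kappa'$.
We have $\pn_uf_R\le C\pn_{u+1}f_R$ and $f_R(y)\le e^{-aD+a|x-y|}$.
Lemma \ref{lem:kernel} (i), with an exponent slightly larger than $a$, therefore gives
\[
\pn_uf_R(x)\le Ce^{\gamma u}H(R)+Ce^{(a^2/2+\eps)u-aD}.
\]
By Lemma \ref{lem:ground} (ii), $e^{-\kappa'D}\le CH(R)/H(|x|)=Ce^{-\gamma u}m(t,R)/m(s,|x|)$.
For $\kappa'-\kappa$ and $\eps$ small, $a^2/2+\eps<b\gamma$. This proves \eqref{eq:phi}.

Assume (S), and put $\rho=|\nu|^{(r)}$. Stopping at $\tau_r\wedge u$ and using \eqref{eq:hit}, we obtain
\[
\pn_uf_R(x)\le Ce^{\gamma u}H(R)+CE_x[e^{A_u^\rho}f_R(B_u)].
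\]
By \eqref{eq:H} and Lemma \ref{lem:ground} (iii), $f_R(y)\le H(R)/H(|y|)$ and $1/H\asymp\Phi$.
Let $E_x^\omega$ refer to the Brownian motion with drift $\kappa\omega$. Then
\[
E_x[e^{A_u^\rho}\Phi(|B_u|)]=e^{\gamma u}\int_{S^{d-1}}e^{\kappa\omega\cdot x}E_x^\omega[e^{A_u^\rho}]\dd\omega .
\]
For $j\in{\mathbb Z}$, let $\rho_j$ be the restriction of $\rho$ to the slab $\{j\le\omega\cdot y<j+1\}$.
The number of visits of the drifted motion to this slab, at times at least one apart, has bounded mean.
The unit time interval after each visit contributes at most $C\|\rho_j\|$ to $E_x^\omega[A_\infty^{\rho_j}]$. So
\[
E_x^\omega[A_\infty^\rho]\le C\sum_j\|\rho_j\|\le C\sum_j(r\vee|j|)^{-1-\beta}\le\tfrac12
\]
for large $r$. Khasminskii's lemma now gives $\pn_uf_R(x)\le Ce^{\gamma u}H(R)/H(|x|)$, as required.
\end{proof}

In particular, if $m(t,R)\ge t^{-2}$, $\sqrt t\le s\le t-(\log t)^2$ and $m(s,|x|)\ge s^{-2}$, then
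\begin{equation}\label{eq:phismall}
\phi_s(x)\le Ce^{-c\min(s,\,t-s)}.
\end{equation}

\section{Laplace functionals and proof of Theorem \ref{thm:weak}}\label{sect:laplace}

We apply maximal inequalities on a countable dense set of times containing all the grid points used.
The resulting upper bounds for sums of continuous functions, and lower bounds for $Z_s^R$,
extend to all times by the right continuity of the process.

\begin{lem}\label{lem:crude}
Almost surely, for all large $t$, we have $Z_t(f_R)\le t^3m(t,R)$ for all $R\le\kappa t$.
If $\psi>0$ is nonincreasing and integrable at infinity, then a.s.\ $m(t,L_t)>\psi(t)$ for all large $t$.
In particular, $m(t,L_t)>t^{-3/2}$ eventually, and $\limsup_tL_t/t\le\kappa/2$.
\end{lem}
\begin{proof}
The martingale $Z_s(\pn_{k-s}f_R)$ dominates $cZ_s(f_R)$ on $[k-1,k]$.
By \eqref{eq:rough}, \eqref{eq:fR} and Doob's inequality,
\[
\bP_x\Big(\sup_{k-1\le s\le k}Z_s(f_R)\ge\xi\Big)\le C_xm(k,R)/\xi.
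\]
For the first claim, take $\xi=k^{5/2}m(k,R)$, and sum over the integers $k$ and $R\le\kappa k$.
For the second, take $\xi=1$ and $m(k-1,R)=\psi(k-1)$. Both follow from the Borel-Cantelli lemma.
\end{proof}

\begin{lem}\label{lem:small}
Under {\rm(L)}, as $\eps\to0$ we have $\pn_vg-V_vg\le o(\eps)h$, uniformly over $v\ge0$ and $0\le g\le\eps e^{-\gamma v}h$.
Moreover, $\bE_x[\Mi]=h(x)$ whenever $\sum_{n\ge2}n\log n\int h^2\dd\mu_n<\infty$, and in particular under {\rm(L)}.
\end{lem}
The second assertion is of Kesten-Stigum type; compare \cite{CRY17}.
\begin{proof}
By \eqref{eq:V} and \eqref{eq:chi},
\[
\frac{\pn_vg(x)-V_vg(x)}{\eps}\le\int_0^\infty e^{-\gamma s}\!\int\pn_s(x,z)h(z)\sum_{n\ge2}n\big(1\wedge n\eps\|h\|_\infty e^{-\gamma s}\big)\mu_n({\rm d}z)\dd s.
\]
For $s\in[j,j+1]$, split the sum at $n=e^{a_j}$, where $a_j=(\gamma j+\log(1/\eps))/2$.
By \eqref{eq:reg}, the right side is at most $Ch(x)\sum_j(e^{-a_j}+\|\sigma_{a_j}\|)$, which is $o(1)h(x)$ under (L).
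Under the weaker condition, the right side still tends to $0$ for fixed $x$, by \eqref{eq:rough} and dominated convergence.
For $g=\eps e^{-\gamma v}h$ we have $V_vg(x)\le\bE_x[1\wedge\eps M_v]$.
Letting $v\to\infty$ and then $\eps\to0$ gives $\bE_x[\Mi]\ge h(x)$. Fatou's lemma gives the reverse inequality.
\end{proof}

We call a sequence of pairs $(t,f)$ \emph{admissible} if $t\to\infty$, $0\le f\le1$, $t^{-2}\le m_t(f)\le t^2$,
and either $\mu\in\Ki$ or $\|f\|_\infty\to0$. Here and below we suppress the index of a sequence.
The symbol $o(1)$ refers to the limit along it, and may be random in almost sure statements.

\begin{lem}\label{lem:integrated}
Assume {\rm(L)}. Along an admissible sequence, $\langle V_uf,h\rangle\sim e^{\gamma u}\fh$ uniformly in $0\le u\le0.9t$.
\end{lem}
\begin{proof}
Write $f_w=\pn_wf$. By \eqref{eq:V} and \eqref{eq:chi},
\[
0\le\fh-e^{-\gamma u}\langle V_uf,h\rangle\le\int_0^ue^{-\gamma w}\sum_{n\ge2}\int hf_w\,n(1\wedge nf_w)\dd\mu_n\dd w.
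\]
Fix an integer $W\ge1$. For $w\in[j,j+1]$ with $j\ge W$, split the sum at $n=e^{\gamma j/20}$.
By \eqref{eq:dual} and Lemma \ref{lem:L2}, the range $w\ge W$ contributes at most
\[
C\fh\sum_{W\le j\le0.9t}\big(\|\sigma_{\gamma j/20}\|+e^{-\gamma j/5}+e^{21\gamma j/20}\fh\big).
\]
As $\fh\le t^2e^{-\gamma t}$, the upper limit of this sum is small when $W$ is large.

It remains to show that the range $w\le W$ contributes $o(\fh)$.
Note that $\|\sum_nn(1\wedge n\eps)\mu_n\|\to0$ as $\eps\to0$, by (L).
If $\|f\|_\infty\to0$, this and \eqref{eq:dual} suffice.
Suppose instead that $\mu\in\Ki$. By \eqref{eq:dual}, the regions $\{w\le\eta\}$ and $\{w\le W,\ |z|\ge r\}$
contribute an arbitrarily small multiple of $\fh$ if $\eta$ is small and $r$ is large.
On $\{\eta\le w\le W,\ |z|\le r\}$ we have $f_w(z)\to0$ uniformly, by \eqref{eq:gauss},
because $f$ is bounded and tends to $0$ in $L^1_{\rm loc}$. So the first argument applies there.
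\end{proof}

\begin{prop}\label{prop:laplace}
Assume {\rm(L)}. Along an admissible sequence, a.s.,
\[
-\log\bE_x\Big[\prod_k(1-f(\bB_t^k))\Bigm|\cG_{\sqrt t}\Big]=(\Mi+o(1))\,m_t(f).
\]
\end{prop}
\begin{proof}
By the branching property and Lemma \ref{lem:crude}, it suffices to show that
\[
V_{t-\sqrt t}f(z)\sim e^{-\gamma\sqrt t}m_t(f)h(z)\quad\text{uniformly in }|z|\le\kappa\sqrt t;
\]
note that the right side tends to $0$ uniformly. The upper bound follows from \eqref{eq:mean}.
For the lower bound, fix $r$, and put $u=0.9t$, $v=t-\sqrt t-u$ and $g=(1-\one_r)V_uf$.
By \eqref{eq:mean} and Lemma \ref{lem:integrated}, for large $t$,
\[
g\le2e^{\gamma u}\fh h,\qquad\langle g,h\rangle\ge e^{\gamma u}\fh\Big(\int_{|y|<r}h^2\dd y-o(1)\Big).
\]
Apply Lemma \ref{lem:small} with $\eps=2e^{-\gamma\sqrt t}m_t(f)$, and Lemma \ref{lem:kernel} (ii). We obtain
\[
V_{t-\sqrt t}f(z)\ge V_vg(z)\ge e^{-\gamma\sqrt t}m_t(f)h(z)\Big(\int_{|y|<r}h^2\dd y-o(1)\Big).
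\]
Finally let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:weak}}]
(i) Let $Y_t$ be the ratio in question, and take $f=(1-e^{-\theta/m_t(\one_{D_t})})\one_{D_t}$ with $\theta=1,2$.
Along any sequence $t\to\infty$, Proposition \ref{prop:laplace} gives $\bE_x[e^{-\theta Y_t}\mid\cG_{\sqrt t}]\to e^{-\theta\Mi}$.
Hence $\bE_x[(e^{-Y_t}-e^{-M_{\sqrt t}})^2]\to0$.

(ii) Take $f=\sum_i(1-e^{-\theta_i})\one_{D_t^i}$ with $\theta_i>0$.
The conditional Laplace transform converges to $\exp(-\Mi\sum_ib_i(1-e^{-\theta_i}))$.
Multiply by a bounded continuous function of $M_{\sqrt t}$ and take expectations.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}
\subsection{Lower bound}

In this subsection we assume only (L).
Consider an admissible sequence $(t,f)$, and numbers $\xi$ with $\sum e^{-\xi}<\infty$.
The product $\Pi_s=\prod_k(1-V_{t-s}f(\bB_s^k))$ is a martingale in $s\le t$.
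So $\sup_{\sqrt t\le s\le t}\Pi_s>e^\xi\Pi_{\sqrt t}$ has probability at most $e^{-\xi}$.
By the Borel-Cantelli lemma and Proposition \ref{prop:laplace}, a.s.,
\begin{equation}\label{eq:lowdev}
Z_s\big({-\log(1-V_{t-s}f)}\big)\ge(\Mi-o(1))m_t(f)-\xi,\quad\text{uniformly in }\sqrt t\le s\le t.
\end{equation}
We use this on the fine grid $s_j=j/(\log j)^2$, whose gaps are asymptotic to $(\log s_j)^{-2}$.

\begin{lem}\label{lem:low}
Fix $\eps>0$ and $\eta_0<1$. Let $(t,R,\eta,\xi)$ run through a sequence such that each $t$ is some $s_j$,
$0<\eta\le\eta_0$, the pairs $(t,\eta\one_{R+\eps})$ are admissible, and $\sum e^{-\xi}<\infty$.
Then a.s., uniformly in $s\in[s_{j-1},s_j)$,
\[
(1+o(1))Z_s^R\log\frac1{1-\eta}\ge(\Mi-o(1))\,\eta\,m(t,R+\eps)-\xi-o(1).
\]
\end{lem}
\begin{proof}
Let $f=\eta\one_{R+\eps}$. Then $V_{t-s}f\le\pn_{t-s}f\le(1+o(1))\eta$ everywhere.
By \eqref{eq:gauss}, $V_{t-s}f\le C\eta e^{-c(\log t)^2}f_R$ on $\{|z|<R\}$.
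Admissibility gives $R\le(\kappa/2+o(1))t$ and $\eta\,m(t,R)\le Ct^2$.
So by Lemma \ref{lem:crude}, the particles in $\{|z|<R\}$ contribute $o(1)$ to the left side of \eqref{eq:lowdev}.
\end{proof}

\begin{prop}\label{prop:lower}
If {\rm(L)} holds and $\ell(t)/\log t\to\infty$, then a.s.
\[
\liminf_{s\to\infty}\ \inf_{r:\ m(s,r)\ge\ell(s)}\frac{Z_s^r}{m(s,r)}\ge\Mi.
\]
\end{prop}
\begin{proof}
Fix $\eps>0$ and $N\ge1$. Enumerate the pairs $(t,R)$, with $t=s_j$ large and $R\in\{0,\eps,2\eps,\dots\}$,
such that the cell $[s_{j-1},s_j)\times(R-\eps,R]$ contains a point $(s,r)$ with $m(s,r)\ge\ell(s)$.
There are $O(t)$ values of $R$ for each $t$, and $m(t,R+\eps)/\log t\to\infty$ along the sequence.
Apply Lemma \ref{lem:low} with $\eta=N\log t/m(t,R+\eps)\to0$ and $\xi=3\log t$. Throughout the cell,
\[
Z_s^r\ge Z_s^R\ge(\Mi-3/N-o(1))\,m(t,R+\eps),\qquad m(t,R+\eps)\ge e^{-2C_1\eps}m(s,r).
\]
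Let $N\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{Upper bound}

We now assume (S) or (M$_p$). In the latter case, fix $\alpha>1/(p-1)$ and $\eps_0\in(0,1)$ with $\alpha(p(1-\eps_0)-1)>1$.
A branching at time $s\ge3$ and site $z$, with $n$ children, is called \emph{large} if $n\ge2$ and
\begin{itemize}
\item in case (S): $n(\log s)^5\ge m(s,|z|)$;
\item in case (M$_p$): $m(s,|z|)<s^{-2}$ or $n\ge(m(s,|z|)\vee s^\alpha)^{1-\eps_0}$.
\end{itemize}

\begin{lem}\label{lem:large}
Almost surely, there are only finitely many large branchings.
\end{lem}
\begin{proof}
By \eqref{eq:rough}, it suffices to show that the large triples $(s,z,n)$ have finite mass under $e^{\gamma s}h(z)\mu_n({\rm d}z)\dd s$.

In case (S), the inequality $e^{\gamma s}H(|z|)\le n(\log s)^5$ forces $s\le C(1+|z|+\log n)$.
The integral of $e^{\gamma s}$ over such $s$ is therefore at most $Cn\log n\,(\log(3+|z|))^5/H(|z|)$.
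Since $\sum_nn\log n\,\mu_n=\int_0^\infty\sigma_a\dd a$, we can apply \eqref{eq:H} on each shell $\{j\le|z|<j+1\}$.
The mass is at most $C\sum_j(\log(3+j))^5(1+j)^{-1-\beta}<\infty$.

In case (M$_p$), \eqref{eq:H} gives $e^{\gamma s}\int_{\{m(s,|z|)\le y\}}h\dd\rho\le C\|\rho\|y$ for $y>0$,
and $\|\sum_{n\ge N}\mu_n\|\le CN^{-p}$.
We decompose according to the dyadic size of $(m(s,|z|)\vee s^\alpha)/s^\alpha$. The mass at time $s$ is at most
\[
Cs^{-2}+C\sum_{j\ge0}(2^js^\alpha)^{1-p(1-\eps_0)},
\]
which is integrable in $s$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $(t,t',R,\theta,\xi)$ run through a sequence with $t\to\infty$, $m(t,R)\ge t^{-2}$, $0<\theta\le(\log t)^2$ and $\sum e^{-\xi}<\infty$.
Suppose that one of the following holds.
\begin{enumerate}
\item[{\rm(1)}] {\rm(S)} holds and $t'=t$.
\item[{\rm(2)}] {\rm(M$_p$)} holds, $t'=t$ and $m(t,R)\ge ct^\alpha$.
\item[{\rm(3)}] {\rm(S)} or {\rm(M$_p$)} holds and $t/2\le t'\le t-(\log t)^2$.
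\end{enumerate}
Then a.s., uniformly in $\sqrt t\le s\le t'$,
\[
Z_s\big(\log(1+\theta\phi_s)\big)\le(\Mi+o(1))\theta+\xi.
\]
\end{prop}
\begin{proof}
\emph{Step 1.} We claim that if $\sqrt t\le s\le t'$, $n\ge2$ and $(s,z,n)$ is not large, then
\begin{equation}\label{eq:notlarge}
m(s,|z|)\ge s^{-2},\qquad n\phi_s(z)\le C(\log t)^{-5}.
\end{equation}
The first inequality holds by definition. In case (S), the second follows from Lemma \ref{lem:phi}.
In case (M$_p$), it suffices to show that $\phi_s(z)\le C(m(s,|z|)\vee s^\alpha)^{-(1-\eps_0/2)}$.
The term $e^{-\gamma s}$ in \eqref{eq:phi} satisfies this bound.
For the other term, take $b=1-\eps_0/2$ if $m(s,|z|)\ge s^\alpha$, and take $b$ small if $s^{-2}\le m(s,|z|)<s^\alpha$.
This works under (2) because $m(t,R)\ge cs^\alpha$, and under (3) because $e^{-c(t-s)}$ is smaller than any power of $1/t$.

\emph{Step 2.} Let $q(s,z)=2\theta\phi_s(z)\sum n^2p_n(z)$, where the sum is over those $n\ge2$ for which $(s,z,n)$ is not large. Define
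\[
w(s,x)=\theta E_x\Big[\exp\Big(A^\nu_{t'-s}+\int_0^{t'-s}q(s+v,B_v)\dd A_v^\mu\Big)\phi_{t'}(B_{t'-s})\Big].
\]
We claim that $\theta\phi_s\le w(s,\cdot)\le(1+o(1))\theta\phi_s$ for $\sqrt t\le s\le t'$.
Expanding the exponential of the integral gives $w=\theta\sum_{i\ge0}{\cal T}^i\phi$, where
\[
{\cal T}g(s,x)=\int_s^{t'}\!\!\int\pn_{v-s}(x,z)q(v,z)g(v,z)\,\mu({\rm d}z)\dd v.
\]
So it suffices to prove ${\cal T}\phi\le o(1)\phi$. Cut $[s,t']$ into the intervals $I_j=[s+j,s+j+1]\cap[s,t']$.
Suppose that $q(v,\cdot)\mu\le\rho_j$ for $v\in I_j$. By regularity, $\phi_v\le C\phi_{s+j}$ on $I_j$.
By \eqref{eq:reg}, $I_j$ then contributes at most $C\|\rho_j\|\pn_j\phi_{s+j}=C\|\rho_j\|\phi_s$.

By \eqref{eq:notlarge}, we may always take $\rho_j=C\theta(\log t)^{-5}\sigma$.
We do so for the $O((\log t)^2)$ intervals which meet $[t-(\log t)^2,t]$.
For the other intervals, let $D_j=\min(s+j,t-s-j)\ge(\log t)^2$, and let $c$ be as in \eqref{eq:phismall}.
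Splitting the sum at $n=e^{cD_j/2}$, we may take
\[
\rho_j=C\theta e^{-cD_j/2}\sigma+C\theta(\log t)^{-5}\sigma_{cD_j/2}.
\]
By (L), $\sum_j\|\rho_j\|\le C\theta(\log t)^{-3}=o(1)$. This proves the claim.

\emph{Step 3.} For large $t$, we have $w\le2\theta\phi$, and $nw\le1$ whenever $n\ge2$ and $(s,z,n)$ is not large.
Using $(1+w)^n\le1+nw+(nw)^2$ for these $n$, we obtain
\begin{equation}\label{eq:super}
\sum_{n\ge0:\ \text{not large}}p_n(1+w)^n\le1+(Q+q)w.
\end{equation}
Let $W_s$ equal $\prod_k(1+w(s,\bB_s^k))$ if there is no large branching in $(\sqrt t,s]$, and $0$ otherwise.
We show that $W_s$ is a supermartingale on $[\sqrt t,t']$.

Fix $s'\le t'$, and start one particle from $z$ at time $s\le s'$.
Let $U_j(s,z)$ be the expectation of $\prod_k(1+w(s',\bB_{s'}^k))$ on the event that, up to time $s'$,
there is no large branching and no particle of generation greater than $j$ is born. With $U_{-1}=0$,
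\begin{align*}
U_j(s,z)={}&E_z\big[e^{-A^\mu_{s'-s}}(1+w(s',B_{s'-s}))\big]\\
&+E_z\Big[\int_0^{s'-s}e^{-A_v^\mu}\sum_{n:\ \text{not large}}p_n(B_v)U_{j-1}(s+v,B_v)^n\dd A_v^\mu\Big].
\end{align*}
The function $1+w$ satisfies the same identity with the sum replaced by $1+(Q+q)w$.
By \eqref{eq:super} and induction, $U_j\le1+w$. Letting $j\to\infty$ and using the branching property gives the supermartingale property.

Thus $\sup_sW_s>e^\xi W_{\sqrt t}$ has probability at most $e^{-\xi}$, and a.s.\ occurs only finitely often.
By Lemma \ref{lem:large}, there is eventually no large branching after time $\sqrt t$.
By Step 2, \eqref{eq:mean} and Lemma \ref{lem:crude},
\[
\log W_{\sqrt t}\le(1+o(1))\theta Z_{\sqrt t}(\phi_{\sqrt t})=(\Mi+o(1))\theta.
\]
Since $w\ge\theta\phi$, the proposition follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
The lower bound is Proposition \ref{prop:lower}. For the upper bound, fix $\eps\in(0,1)$ and $N\ge1$.
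Enumerate the pairs $(t,R)$ of multiples of $\eps$, with $t$ large, such that the cell $[t-\eps,t)\times[R,R+\eps)$
contains a point $(s,r)$ with $m(s,r)\ge\ell(s)$.
Apply Proposition \ref{prop:upper}, case (1) or (2), with $\theta=N\log t$ and $\xi=3\log t$.
For $s\in[t-\eps,t]$ we have $\phi_s\ge a_\eps f_R/m_t(f_R)$, where $a_\eps\to1$ as $\eps\to0$ for fixed $K$.
Since $\theta/m_t(f_R)\to0$, we obtain throughout the cell
\[
Z_s^r\le Z_s^R\le a_\eps^{-1}(\Mi+3/N+o(1))\,m_t(f_R).
\]
By \eqref{eq:H} and \eqref{eq:fR}, $m_t(f_R)\le(1-C_1/K)^{-1}e^{(\gamma+C_1)\eps}m(s,r)$.
Let $N\to\infty$, then $\eps\to0$, and then $K\to\infty$.
\end{proof}

\subsection{Optimality of the logarithmic threshold}

From now on we use the sparse grid $t_i=i(\log i)^3$, and write $t=t_i$ and $t'=t_{i-1}$.
Then $t-t'\sim(\log t)^3$, and $\sum_it_i^{-a}=\infty$ for $a<1$.

\begin{lem}\label{lem:void}
Assume {\rm(S)} or {\rm(M$_p$)}, and let $m(t,R)=b\log t$ with $b>0$ fixed. Then a.s., for every $\eta\in(0,1]$,
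\[
\bE_x\big[(1-\eta)^{Z_t^R}\bigm|\cG_{t'}\big]\ge t^{-\eta b(\Mi+o(1))}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:crude} and \eqref{eq:phismall}, eventually $\phi_{t'}\le e^{-c(\log t)^2}$ at all particles alive at time $t'$.
Proposition \ref{prop:upper} (3), with $\theta=(\log t)^2$ and $\xi=2\log t$, therefore gives $Z_{t'}(\phi_{t'})\le\Mi+o(1)$.
The conditional expectation is at least $\prod_k(1-\eta\,m_t(f_R)\phi_{t'}(\bB_{t'}^k))$.
Now use \eqref{eq:fR} and let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:fail}]
For $\eta\in(0,1)$ and $a>0$, Lemma \ref{lem:void} gives
\[
\bP_x\big(Z_t^{R(t)}\le ab\log t\bigm|\cG_{t'}\big)\ge t^{-\eta b(\Mi+o(1))}-t^{ab\log(1-\eta)}.
\]
On $\{\Mi>0\}$ there are rational $\eta$ and $a$ with $\eta b\Mi<1$, $a<\Mi$ and $-a\log(1-\eta)>\eta\Mi$.
For these, the right side is not summable in $i$. L\'evy's conditional Borel-Cantelli lemma completes the proof.
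\end{proof}

\section{Proofs of Theorems \ref{thm:log}, \ref{thm:max} and Corollary \ref{cor:main}}\label{sect:rest}

\subsection{Proof of Theorem \ref{thm:log}}

The upper bounds for $Z_t^{\delta t}$ and $L_t$ follow from Lemma \ref{lem:crude}.
For the lower bounds, suppose first that $\mu\in\Ki$. Keep only the first $N$ children at each branching.
The resulting process has intensity $\nu_N\uparrow\nu$, with $|\nu_N|\le\sigma\in\Ki$.
By the variational formula, its parameters satisfy $\gamma_N\uparrow\gamma$ and $\kappa_N\uparrow\kappa$.
For large $N$ it satisfies Assumption \ref{assum} and (L).
If (L) holds from the start, we use the original process in place of this one.

Let $\pi(z)$ be the probability that the martingale limit of this process, started from $z$, is positive.
Then $\pi>0$ by Lemma \ref{lem:small}, and $\pi\ge p_1^{-\mu}\pi$ by considering paths without branching.
By \eqref{eq:gauss}, $\pi$ is bounded away from $0$ on bounded sets.
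Fix $\delta<\kappa_N/2$, and let $E$ be the event $\{\liminf_tt^{-1}\log Z_t^{\delta t}\ge\gamma_N-\kappa_N\delta\}$.
Proposition \ref{prop:lower}, applied to the truncated progeny of a particle alive at time $s$, gives
\[
\bP_x(E\mid\cG_s)\ge\max_k\pi(\bB_s^k).
\]
On $\Ol$, the right side does not tend to $0$. By L\'evy's zero-one law, $\Ol\subset E$ a.s.
Letting $N\to\infty$ proves \eqref{eq:old} on $\Ol$, and hence $L_t/t\to\kappa/2$ there.

Off $\Ol$, for each $r$ we eventually have $M_t=e^{-\gamma t}Z_t(h\one_r)$. By Fatou's lemma and \eqref{eq:rough},
\[
\bE_x[\Mi;\Ol^c]\le C_x\int_{|y|\ge r}h^2\dd y\to0\qquad(r\to\infty).
\]
So $\{\Mi>0\}\subset\Ol$. Applying this to the truncated process gives $\bP_x(\Ol)>0$.

Finally, fix $a>0$, a unit vector $\omega$ and $T_0\in\N$. Choose $r$ as in \eqref{eq:tilt} with $\eps=a^2/2$,
and let $\varphi(y)=e^{a\omega\cdot y}$.
Consider the particles at time $k\in\N$ whose ancestors avoid $\{|y|\le r\}$ during $[T_0,k]$.
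By \eqref{eq:tilt}, the sum of $\varphi$ over them has mean at most $C_xe^{a^2k}$.
As $\varphi$ is regular, Doob's inequality shows that the sum of $\varphi$ over their descendants
exceeds $e^{2a^2k}$ at some time in $[k,k+1]$ with probability at most $C_xe^{-a^2k}$.
Off $\Ol$, for some $T_0$ these descendants are all the particles. Hence $\limsup_t\max_j\omega\cdot\bB_t^j/t\le2a$ off $\Ol$.
Let $\pm\omega$ run through a basis, and let $a\to0$. \qed

\subsection{Proof of Theorem \ref{thm:max}}

Assertion (i) follows from Theorem \ref{thm:weak} (ii), since $m(t,r(t)+z)\to e^{-\kappa z}$ by Lemma \ref{lem:ground} (ii).

For (iii), take $\eta=1$ in Lemma \ref{lem:void}.
On $\{b\Mi<1\}$, the conditional Borel-Cantelli lemma shows that $Z_t^R=0$ for infinitely many $t=t_i$.
At these times $m(t,L_t)\ge b\log t$.
Conversely, apply Lemma \ref{lem:low} with fixed $\eta<1$, $m(s_j,R+\eps)=b\log s_j$ and $\xi=(1+\eps)\log s_j$.
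On $\{\eta b\Mi>1+\eps\}$, we get $Z_s^R>0$ for all $s\in[s_{j-1},s_j)$ and all large $j$.
Hence $m(s,L_s)\le e^{C_1\eps}b\log s_j$ there. Letting $b,\eta,\eps$ range over the rationals proves (iii).

The convergent case of (ii) is in Lemma \ref{lem:crude}. For the divergent case we use the next lemma.

\begin{lem}\label{lem:transfer}
Assume {\rm(L)}, and let $t=t_i$, $t'=t_{i-1}$. Let $0\le v_i\le1$ satisfy $m_{t'}(v_i)\ge t^{-7/4}$,
and $v_i\le e^{-c(\log t)^2}$ on $\{z:m(t',|z|)\ge t'^{-2}\}$.
Then a.s.\ $Z_{t'}(v_i)\ge(\Mi-o(1))m_{t'}(v_i)$.
\end{lem}
\begin{proof}
Let $\tilde v$ be the restriction of $v_i$ to that set. Then $m_{t'}(v_i-\tilde v)\le t'^{-2}=o(m_{t'}(v_i))$.
For $f=(\log t)^2\tilde v/m_{t'}(\tilde v)$, we have $\|f\|_\infty\to0$, so the pairs $(t',f)$ are admissible.
Apply \eqref{eq:lowdev} to them at $s=t'$, with $\xi=2\log t$.
\end{proof}

Let $\int^\infty\psi=\infty$. Since $\psi$ is monotone, $\psi\wedge t^{-1}$ also has a divergent integral.
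In view of Lemma \ref{lem:crude}, we may thus assume that $t^{-3/2}\le\psi(t)\le t^{-1}$.
Fix a large integer $U$, and let $J_i=U\N\cap(t_i,t_{i+1}]$.
Define $R_k$ by $m(k,R_k)=\psi(k)$, and let $E_k=\{Z_k^{R_k}\ge1\}$.
Let $v_i(z)$ be the probability of $\bigcup_{k\in J_i}E_k$ for the process started from $z$ at time $t'=t_{i-1}$.
We claim that for large $i$,
\begin{equation}\label{eq:block}
m_{t'}(v_i)\ge\frac12\sum_{k\in J_i}\psi(k).
\end{equation}

Fix $k\in J_i$, and put $u=k-t'$ and $f=\one_{R_k}$. Below, $l$ ranges over the elements of $J_i$ larger than $k$.
Let $F(z)$ be the probability of $\bigcup_lE_l$ for the process started from $z$ at time $k$.
For the process started at time $t'$, the event $E_k$ has probability $V_uf$, and $E_k\cap\bigcup_lE_l$ has probability
\[
\Gamma_k=V_uf+V_uF-V_u(f\vee F).
\]
Decomposing according to the last $E_k$ which occurs, we get $v_i=\sum_{k\in J_i}(V_uf-\Gamma_k)$.
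By Lemma \ref{lem:integrated}, $m_{t'}(V_uf)\sim\psi(k)$. It remains to show that $m_{t'}(\Gamma_k)\le\psi(k)/4$.

Write $f_w=\pn_wf$ and $F_w=\pn_wF$. Since $V_w(f\vee F)\le V_wf+V_wF$, \eqref{eq:V} and \eqref{eq:chi} give
\begin{equation}\label{eq:overlap}
m_{t'}(\Gamma_k)\le m_k(fF)+\int_0^ue^{\gamma(k-w)}\sum_{n\ge2}\int hf_w\,n(1\wedge nF_w)\dd\mu_n\dd w.
\end{equation}
We have $F_w\le\sum_l\pn_{w+l-k}\one_{R_l}$, and $U\le w+l-k=O((\log t)^3)$.
So the first term in the bound of Lemma \ref{lem:L2} is dominated by the second.
Since $\psi(l)\le\psi(k)$, Minkowski's inequality gives, with $C$ independent of $U$,
\[
e^{\gamma(k-w)}\int hF_w^2\dd\rho\le C\|\rho\|\psi(k)e^{-\gamma(w+U)/4},\qquad
\int_j^{j+1}e^{\gamma(k-w)}\!\int hf_w^2\dd\sigma\dd w\le C\psi(k)e^{-\gamma j/4}
\]
for $0\le w,j\le u$. Taking $w=0$ and $\rho={\rm d}z$, we get $m_k(fF)\le C\psi(k)e^{-\gamma U/8}$ by the Cauchy-Schwarz inequality.
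For $w\in[j,j+1]$, split the sum in \eqref{eq:overlap} at $n=e^{\gamma(j+U)/20}$.
We use the Cauchy-Schwarz inequality for the smaller $n$, and \eqref{eq:dual} for the larger ones. This gives
\[
m_{t'}(\Gamma_k)\le C\psi(k)\sum_{j\ge0}\big(e^{\gamma(j+U)/20-\gamma j/4-\gamma U/8}+\|\sigma_{\gamma(j+U)/20}\|\big).
\]
By (L), the right side is at most $\psi(k)/4$ for large $U$. This proves \eqref{eq:block}.

By \eqref{eq:block} and \eqref{eq:phismall}, Lemma \ref{lem:transfer} applies to $v_i$. Hence on $\{\Mi>0\}$, eventually
\[
\bP_x\Big(\bigcup_{k\in J_i}E_k\Bigm|\cG_{t_{i-1}}\Big)\ge1-e^{-Z_{t'}(v_i)}\ge1-\exp\Big(-\frac{\Mi}4\sum_{k\in J_i}\psi(k)\Big).
\]
The sum of these bounds over $i$ diverges. Apply the conditional Borel-Cantelli lemma along the even and the odd $i$.
Infinitely many $E_k$ occur, and on $E_k$ we have $m(k,L_k)\le\psi(k)$. \qed

\subsection{Proof of Corollary \ref{cor:main}}

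By Lemma \ref{lem:ground} (iii), $m(t,\delta t)\sim c_*(\delta t)^{(d-1)/2}e^{(\gamma-\kappa\delta)t}$.
So (i) follows from Theorem \ref{thm:main}.

Let $d=1$, so that $m(t,\kappa t/2)\to c_*$. The lower limit is $0$ by Theorem \ref{thm:max} (iii).
Next apply Proposition \ref{prop:upper} (1) with $t\in\N$, $R=\kappa(t-1)/2$, $\theta=\log t/\log\log t$ and $\xi=(1+\eps)\log t$.
On $[t-1,t]$ we have $\phi_s\ge cf_R$. Hence $Z_s^{\kappa s/2}\log(1+c\theta)\le(1+\eps+o(1))\log t$, and the upper limit is at most $1$.

Finally, let $t=t_i$, $t'=t_{i-1}$ and $v_i=V_{t-t'}\one_{\kappa t/2}$. By Lemma \ref{lem:integrated}, $m_{t'}(v_i)\to c_*$.
Given $\cG_{t'}$, the variable $Z_t^{\kappa t/2}$ dominates a sum of independent Bernoulli variables with means $v_i(\bB_{t'}^k)$.
By Lemma \ref{lem:crude} and \eqref{eq:phismall}, these means are eventually at most $e^{-c(\log t)^2}$.
By Lemma \ref{lem:transfer}, on $\{\Mi>0\}$ their sum is eventually at least $c_*\Mi/2$.
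Let $j=\lceil(1-\eps)\log t/\log\log t\rceil$, and divide the particles into $j$ groups, each of total mean at least $c_*\Mi/(4j)$. Then
\[
\bP_x\big(Z_t^{\kappa t/2}\ge j\bigm|\cG_{t'}\big)\ge\big(1-e^{-c_*\Mi/(4j)}\big)^j=t^{-1+\eps+o(1)}.
\]
The conditional Borel-Cantelli lemma shows that the upper limit is at least $1-\eps$. \qed

\appendix
\section{Appendix: proof of Lemma \ref{lem:ground}}

(i) By Lemma \ref{lem:reg}, we may assume that $u:=|x-y|/\kappa\ge1$.
Let $\tilde E$ refer to the Brownian motion started from $x$ with drift $(y-x)/u$.
Its relative entropy with respect to $P_x$ on $[0,u]$ is $\gamma u$.
Since $h(x)=e^{-\gamma u}E_x[e^{A_u^\nu}h(B_u)]$, Jensen's inequality gives
\[
\log h(x)\ge-2\gamma u-\tilde E[A_u^{|\nu|}]+\tilde E[\log h(B_u)].
\]
Here $2\gamma u=\kappa|x-y|$, and the last term is at least $\log h(y)-C\sqrt u$ by Lemma \ref{lem:reg}. For every $r$,
\[
\tilde E[A_u^{|\nu|}]\le Cu\big\||\nu|^{(r)}\big\|+C+|\nu|(\{|z|<r\})\int_1^uv^{-d/2}\dd v.
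\]
So this expectation is $o(u)$ uniformly in $x$ and $y$, and (i) follows.

(ii) Let $G(|x-y|)$ be the kernel of $(\gamma-\Delta/2)^{-1}$. Duhamel's formula for $e^{-\gamma t}\pn_th=h$, with $t\to\infty$, gives
\begin{equation}\label{eq:resolvent}
h(y)=\int G(|y-z|)h(z)\,\nu({\rm d}z).
\end{equation}
Thus $(\gamma-\Delta/2)h=h\nu$. Let $\zeta$ be a smooth function on $\R$ which vanishes near $-\infty$, with $\zeta'$ compactly supported.
Test the equation with $\zeta(|y|-r)$. By \eqref{eq:H}, the terms containing $\nu$ or $(d-1)/|y|$ are $o(H(r))$.
An integration by parts then gives
\[
\int_\R\big(\gamma\zeta'(z)-\tfrac12\zeta'''(z)\big)\frac{H(r+z)}{H(r)}\dd z\to0\qquad(r\to\infty).
\]
By \eqref{eq:H}, the functions $H(r+\cdot)/H(r)$ are locally equi-Lipschitz.
Every limit point $F$ satisfies $F''=\kappa^2F$ and $F(0)=1$, and is bounded on $[0,\infty)$. Hence $F(z)=e^{-\kappa z}$.

(iii) The function $G$ is decreasing, and
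\[
G(r)\sim\frac1\kappa\Big(\frac{\kappa}{2\pi r}\Big)^{(d-1)/2}e^{-\kappa r},\qquad r^{d-1}G(r)\Phi(r)\asymp1\qquad(r\to\infty).
\]
We also have the classical formula $\int_{S^{d-1}}G(|r\omega-z|)\dd\omega=G(r\vee|z|)\Phi(r\wedge|z|)$.
(For $|z|<r$, both sides are radial solutions of $\Delta u=\kappa^2u$ which agree at $0$; the other case follows by symmetry.)
Put $I(r)=\int_{|z|\le r}\Phi(|z|)h(z)\,\nu({\rm d}z)$.
Integrating \eqref{eq:resolvent} over the sphere $\{|y|=r\}$, and using \eqref{eq:H} and (S), we obtain
\[
-H'(r)=r^{d-1}G(r)I(r)+O\big(r^{-1-\beta}H(r)\big).
\]
By Lemma \ref{lem:reg} and (ii), $-H'(r)\asymp H(r)-H(r+1)\asymp H(r)$.
Hence for large $r$, $I(r)$ is positive and comparable to $\Phi(r)H(r)$. By \eqref{eq:H} again,
\[
\int_{r<|z|\le r+1}\Phi(|z|)h(z)\,|\nu|({\rm d}z)\le Cr^{-1-\beta}\Phi(r)H(r)\le Cr^{-1-\beta}I(r).
\]
Since $\sum_jj^{-1-\beta}<\infty$, $I(r)$ converges to a finite positive limit, and the integral defining $c_*$ converges absolutely.
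Therefore $-H'(r)\sim\kappa c_*r^{(d-1)/2}e^{-\kappa r}$, and (iii) follows by integration. \qed

\begin{thebibliography}{99}
\bibitem{ABM91} S. Albeverio, P. Blanchard and Z.-M. Ma, Feynman-Kac semigroups in terms of signed smooth measures,
in: Random Partial Differential Equations, Birkh\"auser, 1991, 1--31.
\bibitem{AH76} S. Asmussen and H. Hering, Strong limit theorems for general supercritical branching processes
with applications to branching diffusions, Z. Wahrsch. Verw. Gebiete 36 (1976), 195--212.
\bibitem{B20} S. Bocharov, Limiting distribution of particles near the frontier in the catalytic branching Brownian motion,
Acta Appl. Math. 169 (2020), 433--453.
\bibitem{B22} S. Bocharov, Fluctuations of the rightmost particle in the catalytic branching Brownian motion,
Proc. Steklov Inst. Math. 316 (2022), 72--96.
\bibitem{BH14} S. Bocharov and S. C. Harris, Branching Brownian motion with catalytic branching at the origin,
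Acta Appl. Math. 134 (2014), 201--228.
\bibitem{BH16} S. Bocharov and S. C. Harris, Limiting distribution of the rightmost particle in catalytic branching Brownian motion,
Electron. Commun. Probab. 21 (2016), no. 70.
\bibitem{C78} R. Carmona, Pointwise bounds for Schr\"odinger eigenstates, Comm. Math. Phys. 62 (1978), 97--106.
\bibitem{CRY17} Z.-Q. Chen, Y.-X. Ren and T. Yang, Law of large numbers for branching symmetric Hunt processes
with measure-valued branching rates, J. Theoret. Probab. 30 (2017), 898--931.
\bibitem{CS07} Z.-Q. Chen and Y. Shiozawa, Limit theorems for branching Markov processes, J. Funct. Anal. 250 (2007), 374--399.
\bibitem{CZ95} K. L. Chung and Z. Zhao, From Brownian Motion to Schr\"odinger's Equation, Springer, 1995.
\bibitem{E84} K. B. Erickson, Rate of expansion of an inhomogeneous branching process of Brownian particles,
Z. Wahrsch. Verw. Gebiete 66 (1984), 129--140.
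\bibitem{HK26} P. Hebbar and L. Koralov, Distribution of particles near the front in supercritical branching Brownian motion
with compactly supported branching, arXiv:2601.10833.
\bibitem{KM13} L. Koralov and S. Molchanov, Structure of population inside propagating front, J. Math. Sci. 189 (2013), 637--658.
\bibitem{LS88} S. Lalley and T. Sellke, Traveling waves in inhomogeneous branching Brownian motions. I,
Ann. Probab. 16 (1988), 1051--1062.
\bibitem{Mc75} H. P. McKean, Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov,
Comm. Pure Appl. Math. 28 (1975), 323--331.
\bibitem{N21} Y. Nishimori, Limiting distributions for particles near the frontier of spatially inhomogeneous
branching Brownian motions, arXiv:2104.13063.
\bibitem{NS22} Y. Nishimori and Y. Shiozawa, Limiting distributions for the maximal displacement of branching Brownian motions,
J. Math. Soc. Japan 74 (2022), 177--216.
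\bibitem{S18} Y. Shiozawa, Spread rate of branching Brownian motions, Acta Appl. Math. 155 (2018), 113--150.
\bibitem{S19} Y. Shiozawa, Maximal displacement and population growth for branching Brownian motions,
Illinois J. Math. 63 (2019), 353--402; arXiv:1807.11778.
\end{thebibliography}
\end{document}
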